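\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\DA{\overline{D(A)}}
\DeclareMathOperator{\dist}{dist}

\title{Dissipative backward stochastic differential equations in Banach spaces: a generation theorem and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
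We consider the backward stochastic equation
$$dY_t\in -AY_t\,dt-f(t,Y_t,Z_t)\,dt+Z_t\,dW_t,\qquad Y_T=\xi,$$
where $A$ is an arbitrary m-dissipative operator, possibly nonlinear and multivalued, in a Banach space $X$, and $f$ is Lipschitz. For uniformly smooth $X$, we prove that the equation is well posed with constants independent of $A$ if and only if $X$ is $2$-uniformly convex. If $f$ does not depend on $Z$, it is enough that $X$ be $p$-uniformly smooth and $q$-uniformly convex with $1/p-1/q<1/2$, which covers $L^r$ for all $1<r<\infty$. Solutions depend continuously on $A$. In $\ell^r$, $r>2$, dependence on $Z$ can destroy uniqueness. In $L^1$ and in spaces of continuous functions, continuous dependence on $A$ fails even for $f=0$, and in the latter the Yosida approximations can diverge. Reaction-diffusion systems and spin systems are treated as applications.
\end{abstract}

\section{Introduction}

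Let $X$ be a real separable Banach space, and let $W$ be a cylindrical Wiener process in a separable Hilbert space $K\neq\{0\}$, with augmented natural filtration $(\cF_t)_{t\ge0}$. The subject of this paper is the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
dY_t\in -AY_t\,dt-f(t,Y_t,Z_t)\,dt+Z_t\,dW_t,\quad 0\le t\le T,\qquad Y_T=\xi .
\end{equation}
The driver $f$ is Lipschitz in $(y,z)$, the final value $\xi$ is square integrable, and the only assumption on the operator $A$ is that it is m-dissipative.

For deterministic data, \eqref{bsde} is the Cauchy problem of nonlinear semigroup theory with time reversed. By the theorems of Crandall and Liggett \cite{CL} and of Brezis and Pazy \cite{BP}, that problem is well posed in every Banach space, and its solution depends continuously on $A$. In particular the solution is the limit of the Yosida approximations. We ask whether dissipativity alone also suffices when the data are random.

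In finite dimension the Lipschitz theory is due to Pardoux and Peng \cite{PP}; see \cite{BDHPS} for monotone coefficients. In Hilbert spaces Hu and Peng \cite{HP} allow a linear generator $A$, and Pardoux and R\u a\c scanu \cite{PR} take $-A$ to be a subdifferential. Confortola \cite{C}, whose paper is our starting point, considers a sectorial operator plus a dissipative map which is locally Lipschitz and of subcritical growth on an interpolation space. There $\xi$ is bounded in that space and $f$ is bounded. Liu and Zhu \cite{LZ} treat locally monotone operators in a Gelfand triple, again for bounded $\xi$, and R\u a\c scanu and Rotenstein \cite{RR} characterize solutions of equations with maximal monotone operators as minimizers. Beyond Hilbert spaces, the closest results we know are those of L\"u and van Neerven \cite{LvN} and of Essaky, Hassani and Rhazlane \cite{EHR}. They concern UMD spaces and a linear $A$.

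Conditional expectations are contractions in every Banach space, so one might expect the deterministic theory to carry over in full, at least for $f=0$. We show that the answer depends on the geometry of the norm.

\begin{itemize}
\item If $X$ is uniformly smooth and $2$-uniformly convex, \eqref{bsde} has a unique generalized solution for every $A$. It depends continuously on $A$, and it is Lipschitz in the data with a constant independent of $A$ (Theorem \ref{main}). Such a Lipschitz estimate forces $2$-uniform convexity (Theorem \ref{nec}).
\item If $f$ does not depend on $z$, the same conclusions hold whenever $X$ is $p$-uniformly smooth and $q$-uniformly convex with $1/p-1/q<1/2$ (Theorem \ref{main}). This includes $L^r$ for $1<r<\infty$. For $r>2$ the restriction on $f$ is needed, because in $\ell^r$ there can be two strong solutions (Theorem \ref{nonuniq}).
\item In $L^1(\R)$ and in the space of continuous periodic functions, the backward stochastic heat equation is unstable under dissipative approximations of the Laplacian (Theorem \ref{unstable}). As a consequence, there is a densely defined m-dissipative operator whose Yosida BSDEs diverge (Corollary \ref{diverge}).
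\end{itemize}

The main obstacle is that the deterministic bound on $A_\lambda Y^\lambda$ along the Yosida approximations is lost. For a sufficient class of data we prove, by uniform convexity, that this term grows at most like $\lambda^{1/q-1/2}$. Uniform smoothness bounds the squared distance between $Y^\lambda$ and $Y^{2\lambda}$ in terms of $\lambda^{p-1}\|A_\lambda Y^\lambda\|^p$, which is small when $1/p-1/q<1/2$. For $q=2$, the use of translations and strong monotonicity of the duality map has a deterministic precedent in the work of Poffald and Reich \cite{PoR} on second order equations.

We do not settle the case of uniformly convex spaces outside Hypothesis \ref{HX} below. Also, $A$ is deterministic and independent of time, whereas the dissipative map in \cite{C} may be random.

Section \ref{S2} contains the definitions. Section \ref{S3} solves the equation when the driver is a given process, and Section \ref{S4} obtains the general case by a fixed point argument. The negative results are in Section \ref{S5} and the applications in Section \ref{S6}. An auxiliary lemma is proved in the Appendix.

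\section{Notations and setting}\label{S2}

We write $\E_t=\E[\,\cdot\,|\cF_t]$. The letter $V$ denotes a Brownian motion made of finitely many coordinates of $W$. The space $\gamma(K,X)$ of $\gamma$-radonifying operators has the norm $\|z\|^2=\E\|\sum_l\gamma_l\,ze_l\|^2$, where $(e_l)$ is an orthonormal basis of $K$ and the $\gamma_l$ are independent standard Gaussian variables. For Hilbert $X$ this is the Hilbert--Schmidt norm. We use the following spaces of processes.
\begin{itemize}
\item $\cS$: continuous adapted $X$-valued processes, with norm $(\E\sup_{t\le T}\|Y_t\|^2)^{1/2}$.
\item $\cH$ and $\cH_\gamma$: progressive processes in $L^2(\Omega\times[0,T])$, with values in $X$ and $\gamma(K,X)$ respectively.
\end{itemize}

We recall some facts on dissipative operators; see \cite{B}. A set $A\subset X\times X$ is \emph{dissipative} if $\|x-x'\|\le\|x-x'-\lambda(y-y')\|$ for all $(x,y),(x',y')\in A$ and $\lambda>0$. If the duality map $j:X\to X^*$ is single valued, this is equivalent to $\<j(x-x'),y-y'\>\le0$. The operator is \emph{m-dissipative} if in addition $I-\lambda A$ is onto for one, and hence every, $\lambda>0$. Then $J_\lambda=(I-\lambda A)^{-1}$ is nonexpansive, and $J_\lambda x\to x$ as $\lambda\to0$ exactly when $x\in\DA$.

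A dissipative Lipschitz map $X\to X$ will be called \emph{regular}. Regular maps are m-dissipative. If $N$ has Lipschitz constant $\ell$, then $N-\ell I$ is regular. The Yosida approximation $A_\lambda=(J_\lambda-I)/\lambda$ is regular, and its graph is $\{(x-\lambda y,y):(x,y)\in A\}$. Hence $(A_\lambda)_\mu=A_{\lambda+\mu}$, and $\|A_\lambda x\|\le\|y\|$ for $y\in Ax$.

For m-dissipative operators, $A^n\to A$ means that every point of $A$ is a limit of points of $A^n$ in $X\times X$. This is equivalent to pointwise convergence of the resolvents. The form of the graph of $A_\lambda$ shows that $A^n\to A$ and $\lambda_n\to0$ imply $A^n_{\lambda_n}\to A$.

An \emph{It\^o process with drift} $b\in\cH$ is a process $w\in\cS$ such that $w_t=\E_t[w_T+\int_t^Tb_s\,ds]$. Its martingale part is $M_t=w_t-w_0+\int_0^tb_s\,ds$. We denote by $Z^w$ the element of $\cH_\gamma$, unique if it exists, such that
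$$\<x^*,M_t\>=\int_0^t\<(Z^w_s)^*x^*,dW_s\>,\qquad x^*\in X^*.$$
A \emph{driver} is a map $f(\omega,t,y,z)$ with values in $X$, progressive for each $(y,z)\in X\times\gamma(K,X)$, such that $f(\cdot,0,0)\in\cH$ and
$$\|f(t,y,z)-f(t,y',z')\|\le L(\|y-y'\|+\|z-z'\|).$$
Final values always belong to $L^2(\Omega,\cF_T;X)$.

\begin{definition}
A \emph{strong solution} of \eqref{bsde} with data $(A,\xi,f)$ is a pair $(Y,Z)$ with the following properties. The process $Y$ is an It\^o process, $Y_T=\xi$, $Z=Z^Y$, and the drift of $Y$ is $U+f(\cdot,Y,Z)$, where $U\in\cH$ and $U\in AY$ almost everywhere. If $f$ does not depend on $z$, the existence of $Z^Y$ is not required.
\end{definition}

If $A$ is regular and $f$ does not depend on $z$, Picard iteration gives a unique strong solution in any Banach space. In general there is no strong solution, even for linear $A$ and deterministic data. As in the deterministic theory, we pass to the closure.

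\begin{definition}
An \emph{approximating sequence} for $(A,\xi,f)$ is a sequence of strong solutions with data $(A^n,\xi^n,f+r^n)$, where $A^n$ is m-dissipative, $A^n\to A$, $\xi^n\to\xi$ in $L^2$ and $r^n\to0$ in $\cH$. A \emph{generalized solution} is a limit of an approximating sequence in $\cS\times\cH_\gamma$.
\end{definition}

Every strong solution is a generalized solution. The following assumption is in force until the end of Section \ref{S4}.

\begin{hypothesis}\label{HX}\leavevmode
\begin{enumerate}
\item $X$ is uniformly smooth.
\item $X$ is $q$-uniformly convex for some $q\ge2$: its modulus of convexity is at least $c\eps^q$.
\item If $q>2$, then $X$ is $p$-uniformly smooth (its modulus of smoothness is at most $Ct^p$) for some $p\in(1,2]$ with $1/p-1/q<1/2$.
\end{enumerate}
\end{hypothesis}

\noindent\emph{Convention. If $q>2$, drivers do not depend on $z$, and the component $Z$ is to be deleted from all definitions, norms and statements.}

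\smallskip
The spaces $L^r$ satisfy the hypothesis with $q=2$ if $1<r\le2$, and with $(p,q)=(2,r)$ if $2<r<\infty$. We use the hypothesis through three known consequences \cite{Xu,XR}. By 1, $j$ is the derivative of $\frac12\|\cdot\|^2$ and is uniformly continuous on bounded sets. By 3, when $q>2$ it is H\"older continuous of order $p-1$ on bounded sets. By 2, there is $c>0$ such that
\begin{equation}\label{conv}
\|x+y\|^q\ge\|x\|^q+q\|x\|^{q-2}\<j(x),y\>+c\|y\|^q,\qquad x,y\in X.
\end{equation}
The set $\DA$ is convex. Indeed, let $m$ be the midpoint of $x,y\in\DA$. Both $\|J_\lambda m-x\|$ and $\|J_\lambda m-y\|$ are at most $\frac12\|x-y\|+o(1)$, so $J_\lambda m\to m$ by uniform convexity.

The next lemma takes the place of It\^o's formula. It is proved in the Appendix.

\begin{lemma}\label{ito}
Let $w$ be an It\^o process with drift $b$.
\begin{enumerate}
\item[(a)] $\|w_t\|^2\le\E_t\big[\|w_T\|^2+2\int_t^T\<j(w_s),b_s\>\,ds\big]$.
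\item[(b)] Suppose that $\<j(w_s),b_s\>\le-k(s)\|w_s\|^2+\beta_s\|w_s\|$, with $k$ bounded and deterministic and $\beta\ge0$. Then
$$\|w_t\|\le\E_t\Big[e^{-\int_t^Tk}\|w_T\|+\int_t^Te^{-\int_t^sk}\beta_s\,ds\Big].$$
\item[(c)] If $q=2$, then $Z^w$ exists, and for a constant $c_0=c_0(X)>0$
$$c_0\|Z^w\|_{\cH_\gamma}^2\le\E\|w_T\|^2+2\E\int_0^T\<j(w_s),b_s\>\,ds.$$
\end{enumerate}
\end{lemma}

\section{A simplified equation}\label{S3}

Here the driver is a given process $g\in\cH$. The proofs also use drivers $g_t-k(t)y$, with $k\ge0$ bounded and deterministic. For It\^o processes we use the auxiliary norm
$$[w]=\E\sup_t\|w_t\|+\|Z^w\|_{\cH_\gamma}.$$

\subsection{A priori estimates}

Let $Y,Y'$ be strong solutions with the same $A$ and $k$, and with data $(\xi,g)$ and $(\xi',g')$. Dissipativity, Lemma \ref{ito} and Doob's inequality give
\begin{gather}
\|Y_t-Y'_t\|\le\E_t\Big[\|\xi-\xi'\|+\int_t^T\|g_s-g'_s\|\,ds\Big],\label{c1}\\
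\|Y-Y'\|_\cS+\|Z-Z'\|_{\cH_\gamma}\le C\big(\|\xi-\xi'\|_{L^2}+\|g-g'\|_\cH\big),\qquad C=C(X,T).\label{c2}
\end{gather}
If $(y_0,y_1)\in A$, the constant $y_0$ is a strong solution with $g'=ky_0-y_1$. Therefore
\begin{equation}\label{c3}
\|Y_t-y_0\|\le\E_t\Big[\|\xi-y_0\|+\int_t^T\big(\|g_s\|+k(s)\|y_0\|+\|y_1\|\big)ds\Big].
\end{equation}
Since $\|A_\lambda y_0\|\le\|y_1\|$, the same bound holds for the equation with $A_\lambda$.

\begin{proposition}\label{yos}
Let $Y$ be a strong solution with driver $g-ky$ and selection $U\in AY$. Let $Y^\lambda$ solve the same equation with $A_\lambda$ in place of $A$, and put $w=Y^\lambda-Y$. Then
$$[w]^2\le C(X)\,\E\int_0^T\|j(w_s+\lambda U_s)-j(w_s)\|\,\|U_s\|\,ds,$$
and the right side tends to $0$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
Since $Y=J_\lambda(Y-\lambda U)$, we have $\|w+\lambda A_\lambda Y^\lambda\|=\|J_\lambda Y^\lambda-Y\|\le\|w+\lambda U\|$. Convexity of $\frac12\|\cdot\|^2$, used twice, gives
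$$\<j(w),\lambda A_\lambda Y^\lambda\>\le\tfrac12\|w+\lambda U\|^2-\tfrac12\|w\|^2\le\<j(w+\lambda U),\lambda U\>.$$
So the drift $b$ of $w$ satisfies $\<j(w),b\>\le\rho:=\|j(w+\lambda U)-j(w)\|\,\|U\|$. Put $R=\E\int_0^T\rho\,ds$. Lemma \ref{ito}(a) and the maximal inequality give $\P(\sup_t\|w_t\|>a)\le2R/a^2$, whence $\E\sup_t\|w_t\|\le2\sqrt{2R}$. Lemma \ref{ito}(c) bounds $Z^w$.

By \eqref{c3}, $\sup_t\|w_t\|$ is dominated by a square integrable variable independent of $\lambda$. Uniform continuity of $j$ on bounded sets and dominated convergence give $R\to0$.
\end{proof}

The main estimate concerns Markovian data. Fix a horizon $T'$ and a torus $\T^d=\R^d/P\Z^d$ with normalized Lebesgue measure. Fix Lipschitz functions $G:[0,T']\times\T^d\to X$ and $k:[0,T']\to[0,\infty)$, and a number $M$. For a regular $B$, let $Y^x(B,y_0)$ be the strong solution on $[0,T']$ with constant final value $y_0$ and driver $G(t,x+V_t)-k(t)y$. Picard iteration shows that $Y^x_t(B,y_0)=u(t,x+V_t)$, where $u$ is the continuous solution of
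\begin{equation}\label{mild}
u(t,x)=y_0+\E\int_t^{T'}(Bu+G-ku)(s,x+V_{s-t})\,ds .
\end{equation}
In the next two propositions, constants depend only on $X,T',\T^d,G,k,M$. We write $|\cdot|_q$ for the norm of $L^q((0,T')\times\T^d;X)$.

\begin{proposition}\label{key}
Let $A$ be m-dissipative, $(y_0,y_1)\in A$, $\|y_0\|+\|y_1\|\le M$ and $0<\lambda\le1$. Let $u$ solve \eqref{mild} with $B=A_\lambda$. Then $u$ and $\lambda A_\lambda u$ are bounded by $C$, the function $u$ is $C$-Lipschitz in $(t,x)$, and
$$|A_\lambda u|_q\le C\lambda^{1/q-1/2}.$$
\end{proposition}

\begin{proof}
By \eqref{c3}, $\|u(t,x)-y_0\|\le C(T'-t)$. Also $\|J_\lambda u-y_0\|\le\|u-y_0\|+\lambda M$. This proves the two uniform bounds. For $h\ge0$ and $a\in\R^d$, the process $u(t+h,x+a+V_t)$ solves on $[0,T'-h]$ the same equation as $u(t,x+V_t)$, up to an error at most $C(h+|a|)$ in the final value and in the forcing. So \eqref{c1} gives the Lipschitz bound.

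Put $v=J_\lambda u+\lambda(G-ku)$ for $t<T'$, and $v=y_0$ for $t\ge T'$. The bounds just proved give
\begin{equation}\label{time}
\|v(t+h,x)-v(t,x)\|\le C(h+\lambda),\qquad t,h\ge0.
\end{equation}
The integrand in \eqref{mild} equals $(v-u)/\lambda$. Let $\tau$ be an exponential variable with mean $\lambda$, independent of $V$. Variation of constants yields
\begin{equation}\label{renew}
u(t,x)=\E\,v(t+\tau,x+V_\tau).
\end{equation}
It suffices to show that $|u-v|_q\le C\eta$, where $\eta=\lambda^{1/2+1/q}$. Note that $\lambda\le\eta$.

Write $\delta_av(t,x)=v(t,x+a)-v(t,x)$. We have $\|\delta_au\|\le C|a|$, and $\|\delta_av\|\le\|\delta_au\|+C\lambda|a|$ because $J_\lambda$ is nonexpansive. Hence
$$|\delta_av|_q^q-|\delta_au|_q^q\le C\lambda|a|^q.$$
By \eqref{conv}, a bounded random vector $\zeta$ satisfies $c\,\E\|\zeta-\E\zeta\|^q\le\E\|\zeta\|^q-\|\E\zeta\|^q$. Take $\zeta=\delta_av(t+\tau,x+V_\tau)$, whose mean is $\delta_au(t,x)$, and integrate over $(t,x)$. Since $\delta_av$ vanishes after time $T'$, the integral of $\E\|\zeta\|^q$ is at most $|\delta_av|_q^q$. Thus
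$$\E\,|\delta_av(\cdot+\tau,\cdot+V_\tau)-\delta_au|_q^q\le C\lambda|a|^q .$$
Let $|a|\le\sqrt\lambda$ and set $\phi(y)=|\delta_av(\cdot,\cdot+y)-\delta_au|_q$. The last estimate and \eqref{time} give $\E\phi(V_\tau)\le C\eta$.

The density of $V_\tau/\sqrt\lambda$ does not depend on $\lambda$ and is bounded away from zero on the ball of radius $2$. So the average of $\phi$ over $\{|y|\le2\sqrt\lambda\}$ is at most $C\eta$. By translation invariance, $|\delta_a\delta_av|_q\le\phi(y+a)+\phi(y)$ for every $y$. Averaging over $|y|\le\sqrt\lambda$ gives $|\delta_a\delta_av|_q\le C\eta$.

For arbitrary $a$, the operator $\delta_a$ is a sum of $n$ translates of $\delta_{a/n}$. Taking $n=\lceil|a|/\sqrt\lambda\rceil$, we obtain
$$|\delta_a\delta_av|_q\le C\eta\,(1+|a|^2/\lambda),\qquad a\in\R^d .$$
Finally, \eqref{renew}, \eqref{time} and the symmetry of $V_\tau$ give
\[|u-v|_q\le\tfrac12\E\,|\delta_{V_\tau}\delta_{V_\tau}v|_q+C\lambda\le C\eta.\qedhere\]
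\end{proof}

\subsection{Approximation uniform in the operator}

\begin{proposition}\label{unif}
There is a function $\omega$, with $\omega(\mu)\to0$ as $\mu\to0$, such that
$$[Y^0(B_\mu,y_0)-Y^0(B,y_0)]\le\omega(\mu),\qquad0<\mu\le1,$$
for every regular $B$ and every $y_0$ with $\|y_0\|+\|By_0\|\le M$.
\end{proposition}

\begin{proof}
Set $B_0=B$, let $u_\lambda$ solve \eqref{mild} with $B_\lambda$, and put
$$\Delta(\lambda,\mu)^2=\int_{\T^d}[Y^x(B_\mu,y_0)-Y^x(B_\lambda,y_0)]^2dx .$$
For $0<\lambda<\mu$, apply Proposition \ref{yos} to the operator $B_\lambda$ with parameter $\mu-\lambda$, and integrate in $x$. With $w=u_\mu-u_\lambda$, which is uniformly bounded, and $U=B_\lambda u_\lambda$, we get
$$\Delta(\lambda,\mu)^2\le C\int_0^{T'}\!\!\int_{\T^d}\|j(w+(\mu-\lambda)U)-j(w)\|\,\|U\|\,dx\,dt .$$

Suppose that $q>2$. Proposition \ref{key} and the H\"older continuity of $j$ give
$$\Delta(\lambda,2\lambda)^2\le C\lambda^{p-1}|U|_q^p\le C\lambda^{2\theta},\qquad 2\theta=p\Big(\frac12+\frac1q-\frac1p\Big)>0 .$$
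Summing a geometric series, $\Delta(2^{-m}\mu,\mu)\le C\mu^\theta$ for all $m$.

Suppose that $q=2$, so that $|U|_2\le C$. The map $j$ has linear growth and is uniformly continuous on bounded sets. Hence, for every $\eps>0$, we have $\|j(w+e)-j(w)\|\le\eps+C_\eps\|e\|$ for all $e\in X$ and all $w$ in a fixed bounded set. Thus $\Delta(\lambda,\mu)^2\le C(\eps+C_\eps\mu)$ for all $\lambda<\mu$.

In both cases let $\lambda=2^{-m}\mu\to0$. The last assertion of Proposition \ref{yos} and Fatou's lemma show that $\Delta(0,\mu)\to0$ as $\mu\to0$, uniformly in $B$ and $y_0$. By \eqref{c2}, the function $x\mapsto[Y^x(B_\mu,y_0)-Y^x(B,y_0)]$ is $C$-Lipschitz. Smallness of its $L^2$ norm therefore implies smallness of its supremum.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{simple}
Let $A$ be m-dissipative, $\xi\in\DA$ almost surely, and $g\in\cH$. All approximating sequences for $(A,\xi,g)$ converge in $\cS\times\cH_\gamma$ to the same pair, which we denote by $\Sigma(A,\xi,g)$. Its first component takes values in $\DA$.
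\end{theorem}

\begin{proof}
In Steps 1--3, $B^n\to A$ are regular operators. We show that the corresponding strong solutions form a Cauchy sequence for $[\,\cdot\,]$, whose limit takes values in $\DA$. Fix $(y_0,y_1)\in A$ and $y^n\to y_0$ with $B^ny^n\to y_1$.

\emph{Step 1: Markovian forcing.} Consider $Y^0(B^n,y^n)$. For fixed $\mu$, the process $Y=Y^0(A_\mu,y_0)$ solves the equation with operator $B^n_\mu$ and the additional forcing $(A_\mu-B^n_\mu)Y$. This forcing is bounded and tends to zero pointwise. By \eqref{c2} and Proposition \ref{unif},
$$\limsup_n\,[Y^0(B^n,y^n)-Y^0(A_\mu,y_0)]\le\omega(\mu).$$
So the sequence is Cauchy, and its limit is $\lim_{\mu\to0}Y^0(A_\mu,y_0)$.

Let $u_\mu$ solve \eqref{mild} with $A_\mu$. By Proposition \ref{key}, the functions $\dist(u_\mu,\DA)\le\mu\|A_\mu u_\mu\|$ are uniformly Lipschitz and tend to zero in $L^q$. They therefore tend to zero uniformly, and the limit takes values in $\DA$.

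\emph{Step 2: Markovian final value.} Let $g$ be a constant vector and $\xi=\varphi(V_T)$, where $\varphi:\T^d\to\DA$ is Lipschitz. We produce this final value by a penalization after time $T$. For $N\ge1$ take
$$T'=T+1,\qquad k(t)=N(t-T)^+,\qquad G(t,x)=g+k(t)\varphi(x),$$
and let $u^n$ solve \eqref{mild} for $(B^n,y^n)$. On $[0,T]$, the process $Y^0(B^n,y^n)$ has driver $g$ and final value $u^n(T,V_T)$.

Fix $x$ and $\mu>0$, and let $z=(I-\mu B^n)^{-1}\varphi(x)$. Both $z$ and $B^nz=(z-\varphi(x))/\mu$ are bounded by a constant $C_\mu$ independent of $n,x,N$. Lemma \ref{ito}(b), applied to $u^n(T+s,x+V_s)-z$ for $s\in[0,1]$, gives
\begin{align*}
\|u^n(T,x)-z\|&\le C_\mu e^{-N/2}+\int_0^1e^{-Ns^2/2}\big(C_\mu+Ns\,\E\|\varphi(x+V_s)-z\|\big)ds\\
&\le\|\varphi(x)-z\|+C'_\mu N^{-1/4}.
\end{align*}
The resolvents converge uniformly on the compact set $\varphi(\T^d)$. Hence
$$\limsup_n\,\sup_x\|u^n(T,x)-\varphi(x)\|\le2\sup_x\|\varphi(x)-J_\mu\varphi(x)\|+C'_\mu N^{-1/4}.$$
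The right side can be made arbitrarily small by choosing first $\mu$ and then $N$. Step 1 and \eqref{c2} now give the claim for these data.

\emph{Step 3: general data.} Take a partition $0=t_0<\dots<t_m=T$ and a finite-dimensional $V$, and set $\cG_i=\sigma(V_{t_1},\dots,V_{t_i})$. By \eqref{c2} and density, we may assume that $\xi$ is $\cG_m$-measurable and that $g$ equals a simple $\cG_i$-measurable variable $g_i$ on $(t_i,t_{i+1}]$. Here $\xi$ is replaced by a conditional expectation, which stays in the closed convex set $\DA$. Let $Y^n$ be the solution for $(B^n,\xi,g)$.

We use backward induction. Suppose that $Y^n_{t_{i+1}}$ converges in $L^2$ to a $\cG_{i+1}$-measurable variable $\zeta$ with values in $\DA$. Given $\eps>0$, we can approximate $\zeta$ within $\eps$ in $L^2$ by a finite sum
$$\tilde\zeta=\sum_l1_{E_l}\,\varphi_l(V_{t_{i+1}}-V_{t_i}).$$
Here $(E_l)$ is a $\cG_i$-measurable partition on whose sets $g_i$ is constant, and the $\varphi_l$ are periodic Lipschitz functions with values in $\DA$. To get them, approximate $\zeta$ by a $\DA$-valued simple function on measurable rectangles, then periodize from a large cube and mollify.

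On each $E_l$, the solution $\tilde Y^n$ on $[t_i,t_{i+1}]$ with final value $\tilde\zeta$ is a solution of the type in Step 2 for the Wiener process $W_{t_i+\cdot}-W_{t_i}$. So $(\tilde Y^n)$ is Cauchy, and $\tilde Y^n_{t_i}$ converges to a simple $\cG_i$-measurable variable with values in $\DA$. By \eqref{c2}, $Y^n$ is within $C\eps$ of $\tilde Y^n$ on this interval for large $n$. Since $\eps$ is arbitrary, $(Y^n)$ is Cauchy on $[t_i,t_{i+1}]$, and the induction hypothesis holds at $t_i$.

\emph{Step 4: general sequences.} Let $(Y^n,Z^n)$ be an approximating sequence, with data $(A^n,\xi^n,g^n)$. By Proposition \ref{yos}, we can choose $\lambda_n\le1/n$ so that replacing $A^n$ by $B^n=A^n_{\lambda_n}$ changes the solution by at most $1/n$ in $[\,\cdot\,]$. Since $B^n\to A$, Step 3 and \eqref{c2} show that $(Y^n)$ is Cauchy for $[\,\cdot\,]$.

By \eqref{c3} and Doob's inequality, the variables $\sup_t\|Y^n_t\|^2$ are uniformly integrable. So $(Y^n,Z^n)$ converges in $\cS\times\cH_\gamma$. Interlacing two approximating sequences gives a third one, so the limit is always the same. Finally, the solutions with $A_{1/n}$ form an approximating sequence.
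\end{proof}

Estimate \eqref{c2} passes to $\Sigma$ by Yosida approximation. Moreover, if $A^n\to A$ and $\xi^n\to\xi$, with $\xi^n\in\overline{D(A^n)}$ and $\xi\in\DA$, then
\begin{equation}\label{cont}
\Sigma(A^n,\xi^n,g)\to\Sigma(A,\xi,g).
\end{equation}
Indeed, for suitable $\lambda_n\le1/n$ the left side is within $1/n$ of the strong solution for $(A^n_{\lambda_n},\xi^n,g)$, and these solutions form an approximating sequence.

\section{The general case}\label{S4}

\begin{theorem}\label{main}
Assume Hypothesis \ref{HX}. Let $A$ be m-dissipative, let $\xi\in L^2(\Omega,\cF_T;X)$ take values in $\DA$, and let $f$ be a driver, independent of $z$ if $q>2$.
\begin{enumerate}
\item[(i)] Equation \eqref{bsde} has exactly one generalized solution $(Y,Z)$, and $Y$ takes values in $\DA$. Every approximating sequence converges to it. In particular, the equations with $A_\lambda$ have strong solutions, which converge to $(Y,Z)$ as $\lambda\to0$.
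\item[(ii)] If $(Y',Z')$ is the generalized solution for other such data $(A,\xi',f')$, then
$$\|Y-Y'\|_\cS+\|Z-Z'\|_{\cH_\gamma}\le C\big(\|\xi-\xi'\|_{L^2}+\|(f-f')(\cdot,Y',Z')\|_\cH\big),$$
where $C$ depends only on $X$, $T$ and $L$.
\item[(iii)] Let $A^n\to A$ be m-dissipative, and let $\xi^n\to\xi$ in $L^2$ with $\xi^n\in\overline{D(A^n)}$. Then the generalized solutions for $(A^n,\xi^n,f)$ converge to $(Y,Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\|g\|_\beta^2=\E\int_0^Te^{\beta t}\|g_t\|^2dt$. Let $Y,Y'$ be strong solutions with the same operator and with data $(\xi,g)$, $(\xi',g')$. Lemma \ref{ito} for $e^{\beta t/2}(Y_t-Y'_t)$ and Young's inequality give
\begin{equation}\label{weight}
\frac\beta2\|Y-Y'\|_\beta^2+c_0\|Z-Z'\|_\beta^2\le e^{\beta T}\E\|\xi-\xi'\|^2+\frac2\beta\|g-g'\|_\beta^2 .
\end{equation}
This passes to $\Sigma$ by Yosida approximation. So, for some $\beta=\beta(X,L)$, the map $\Psi(g)=f(\cdot,\Sigma(A,\xi,g))$ is a contraction of $(\cH,\|\cdot\|_\beta)$ with constant $1/2$. Let $g$ be its fixed point and put $(Y,Z)=\Sigma(A,\xi,g)$.

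For a regular operator, $\Sigma$ gives the strong solution of the simplified equation, and this construction gives a strong solution of \eqref{bsde}. Applying it to $A_{1/n}$ shows that approximating sequences exist.

Let $(Y^n,Z^n)$ be any approximating sequence, and put $g^n=f(\cdot,Y^n,Z^n)+r^n$. Continuity of paths gives $\xi^n\in\overline{D(A^n)}$, and $(Y^n,Z^n)=\Sigma(A^n,\xi^n,g^n)$. Thus $g^n$ is the fixed point of the $\frac12$-contraction $\Psi_n(h)=f(\cdot,\Sigma(A^n,\xi^n,h))+r^n$. By \eqref{cont},
$$\|g^n-g\|_\beta\le2\|\Psi_n(g)-\Psi(g)\|_\beta\to0 .$$
Now \eqref{c2} and \eqref{cont} give $(Y^n,Z^n)\to(Y,Z)$. This proves (i), and the same argument proves (iii).

For (ii), let $g'$ be the fixed point for $(\xi',f')$. By \eqref{weight},
$$\|g-g'\|_\beta\le\tfrac12\|g-g'\|_\beta+C\|\xi-\xi'\|_{L^2}+\|(f-f')(\cdot,Y',Z')\|_\beta ,$$
and \eqref{c2} completes the proof.
\end{proof}

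If $A$ is linear and densely defined, letting $\lambda\to0$ in (i) gives the usual mild formula $Y_t=\E_t[e^{(T-t)A}\xi+\int_t^Te^{(s-t)A}f(s,Y_s,Z_s)\,ds]$.

\section{Counterexamples}\label{S5}

We now drop Hypothesis \ref{HX} and the convention that follows it. All examples are driven by one scalar coordinate $V$ of $W$, so the values of $Z$ are identified isometrically with vectors of $X$.

\subsection{Drivers depending on $z$}

\begin{theorem}\label{nec}
Let $X$ be a separable Banach space. Suppose there is $C$ such that $\|Y_0-Y_0'\|\le C\|\xi-\xi'\|_{L^2}$ for any two strong solutions with the same regular operator and the same driver with $L=1$. Then $X$ is $2$-uniformly convex.
\end{theorem}

\begin{proof}
Otherwise, for every $N\ge2$ there are unit vectors $x\pm y$, with $y\ne0$, such that $\delta:=1-\|x\|\le\omega^{-2}$, where $\omega=N/\|y\|\ge2$. Let $e=x/\|x\|$, and let $\ell$ be a functional of norm one with $\ell(e)=1$. From $\ell(x\pm y)\le1$ we get $|\ell(y)|\le\delta$. The vector $v=y-\ell(y)e$ then satisfies
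$$\ell(v)=0,\qquad\|e\pm v\|\le1+2\omega^{-2},\qquad\omega\|v\|\ge N/2 .$$
The curve $\Gamma(s)=se+\omega^{-1}\sin(\omega s)v$ has Lipschitz constant at most $1+2\omega^{-2}$. So
$$Bh=\tfrac12\omega^2\big(\Gamma(\ell(h))-h\big)-h,\qquad h\in X,$$
is regular. It leaves the plane spanned by $e$ and $v$ invariant, and we solve two BSDEs in this plane by \cite{PP}.

Let $(Y,Z)$ be the solution with driver $(t,h,z)\mapsto h$ and final value $V_Te$. Then $\ell(Y)=V$. The pair $(Y,Z)$ is also a solution for the driver $f(t,h,z)=h+\|z-Z_t\|e$. Let $(Y',Z')$ be the solution for $f$ with final value $(V_T+\eta)e$, where $\eta>0$. Write $Y'-Y=ae+\beta v$, and let $\zeta$ be the $v$-coordinate of $Z'-Z$. Then $\beta_T=0$ and
\begin{gather*}
a_t=\eta+\E_t\int_t^T\|Z'_s-Z_s\|\,ds\ge\eta,\\
d\beta=\tfrac12\omega^2\beta\,dt-\tfrac12\omega\big(\sin\omega(V+a)-\sin\omega V\big)dt+\zeta\,dV .
\end{gather*}
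In the differential of $\beta\cos\omega V$, the drift terms containing $\beta$ cancel. Taking expectations,
$$\frac\omega2\,\E\int_0^T\big(\sin\omega(V+a)-\sin\omega V\big)\cos\omega V\,dt\le|\beta_0|+\omega\,\E\int_0^T|\zeta|\,dt .$$
The $v$-coordinate functional has norm at most $2/\|v\|$, and $\E\int_0^T\|Z'-Z\|\,dt\le a_0\le\|Y_0'-Y_0\|\le C\eta$. So the right side is at most $4\omega C\eta/\|v\|$.

For fixed $N$, the standard Lipschitz estimate gives $\E\int_0^Ta^2dt=O(\eta^2)$. Also $\E\cos^2\omega V_t\ge1/2$. So the left side is at least $\omega^2T\eta/4-O(\eta^2)$. Letting $\eta\to0$ gives $C\ge NT/32$ for every $N$, a contradiction.
\end{proof}

\begin{theorem}\label{nonuniq}
Let $2<r<\infty$. There are a densely defined m-dissipative operator in $\ell^r$, a driver and a final value for which \eqref{bsde} has two different strong solutions.
\end{theorem}

\begin{proof}
Write $\ell^r$ as the $\ell^r$-sum of three-dimensional blocks indexed by $n\ge0$, and set $\mu=2^{r-1}$. In block $n$, with $\omega=2^n$ and $\kappa=\omega^{-2-2/r}$, define
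\begin{gather*}
N_n(y)=(y_1,\,2\kappa\cos\omega^2y_1,\,2\kappa\sin\omega^2y_1),\qquad B^n=\tfrac12\omega^2(N_n-I)-\mu I,\\
\Gamma_n(x)=(x/\omega,\,\kappa\cos\omega x,\,\kappa\sin\omega x).
\end{gather*}
The Lipschitz constant of $N_n$ is at most $(1+2^r\omega^{-2})^{1/r}\le1+2\mu\omega^{-2}$, so $B^n$ is regular. Since $\sum_n\|B^n0\|^r<\infty$, the direct sum $A$ of the $B^n$, on its maximal domain, is densely defined and m-dissipative. Moreover
$$(B^n+\mu I)\Gamma_n=-\tfrac12\Gamma_n'',\qquad\|\Gamma_n'\|\le2^{1-n},\qquad\|\Gamma_n''\|\le2^{-2n/r}.$$

Let $s_n=T(1-2^{-n(1-2/r)})$. Let $a_n$ be the continuous function equal to $2^{-n}$ on $[0,s_n]$, equal to $0$ on $[s_{n+1},T]$, and affine in between. Put
$$Y_t=(\Gamma_n(V_t))_n,\qquad \tilde Y_t=(\Gamma_n(V_t+a_n(t)))_n .$$
These are different It\^o processes with the same final value, and $Z_t=(\Gamma'_n(V_t))_n$, $\tilde Z_t=(\Gamma'_n(V_t+a_n(t)))_n$. By It\^o's formula, their drifts are $AY+\mu Y$ and $A\tilde Y+\mu\tilde Y+\rho$, where $\rho_t=-(\dot a_n(t)\Gamma_n'(V_t+a_n(t)))_n$.

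For $t\in(s_n,s_{n+1})$, only $\dot a_n$ is nonzero, and $\|\rho_t\|\le C2^{-n(1+2/r)}$. At such times the phases in block $n+1$ differ by exactly $1$, so $\|\tilde Z_t-Z_t\|\ge c\,2^{-n(1+2/r)}$. Therefore
$$f(t,y,z)=\mu y+\frac{\|z-Z_t\|}{\|\tilde Z_t-Z_t\|}\,\rho_t$$
is a driver, and both pairs are strong solutions for it.
\end{proof}

\subsection{Spaces of continuous and of integrable functions}

\begin{theorem}\label{unstable}
Let $X=C(\R/2\pi\Z)$ or $X=L^1(\R)$, and let $A=\frac12\partial_\theta^2$ be the generator of the heat semigroup in $X$. There are a bounded $\xi$ and regular operators $B^n\to A$ with the following property. The equation with data $(A,\xi,0)$ has a strong solution $Y$, but the strong solutions $Y^n$ for $(B^n,\xi,0)$ do not converge to $Y$ in $\cS$.
\end{theorem}

In both cases $\eps=1/n$, $B^n=\eps^{-2}(R-I)$ with $R$ nonexpansive, and $\xi=\varphi(V_T)$. Let $\tau$ be an independent exponential variable with mean $\eps^2$. As in \eqref{renew}, $Y^n_t=u(t,V_t)$, where $u$ is the fixed point of
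\begin{equation}\label{Psi}
\Psi u(t,x)=\E\big[1_{\{\tau<T-t\}}Ru(t+\tau,x+V_\tau)+1_{\{\tau\ge T-t\}}\varphi(x+V_{T-t})\big].
\end{equation}
This map is a strict contraction of $C_b([0,T]\times\R;X)$.

The first $R$ is modelled on the deterministic game for the heat equation of Kohn and Serfaty \cite{KS}. Here the noise acts between the moves of the two players, and one of them can exploit it. The second $R$ combines a Lax--Friedrichs step with a periodic variant of Brenier's kinetic representation \cite{Br}.

\begin{proof}[Proof for $X=C(\R/2\pi\Z)$]
Let $\rho(\theta)=\sqrt\eps\,\sin(\theta/\eps^3)$ and
$$(mh)(\theta)=\min_{|\theta'-\theta|\le\pi\eps^3}h(\theta'),\qquad(Rh)(\theta)=\max_{b=\pm1}\big[(mh)(\theta+\eps b)-b\rho(\theta)\big].$$
The map $R$ preserves order and commutes with the addition of constants, so it is nonexpansive.

For smooth $h$ put $h_n=h+|\rho-\eps h'|$. For small $\eps$, the function $\rho-\eps h'$ has a zero in every closed interval of length $2\pi\eps^3$. Hence $mh_n=h+O(\eps^3)$, and Taylor's formula gives
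$$Rh_n=h_n+\tfrac12\eps^2h''+O(\eps^3).$$
Thus $(h_n,B^nh_n)\to(h,Ah)$. Smooth functions form a core for $A$, so $B^n\to A$.

Take $\varphi(x)(\theta)=\cos(\theta+x)$. Then $Y_t(\theta)=e^{-(T-t)}\cos(\theta+V_t)$ is a strong solution. We compare $u$ with
$$\psi(t,x)(\theta)=e^{-\kappa(T-t)}\cos(\theta+x),\qquad\kappa=1-1/\sqrt2 .$$
To bound $\Psi\psi$ from below, choose $b=-\operatorname{sgn}V_\tau$ in the maximum. This sign has mean zero given $\tau$, so the term $b\rho(\theta)$ drops out. Let
$$\zeta=e^{-\kappa(T-t-\tau)}\cos(\theta+x+V_\tau+\eps b),\qquad\pi_t=\P(\tau\ge T-t).$$
By the lack of memory of $\tau$, we have $\E[|\zeta-\cos(\theta+x+V_{T-t})|;\tau\ge T-t]\le C\eps\pi_t$. Hence
$$\Psi\psi\ge\E\zeta-C\eps(\eps^2+\pi_t).$$
Since $\E|V_\tau|=\eps/\sqrt2$, we have $\frac12\E(|V_\tau|-\eps)^2=\kappa\eps^2$. By symmetry,
$$\E\zeta=\psi\cdot\E\big[e^{\kappa\tau}\cos(|V_\tau|-\eps)\big]=\psi+O(\eps^4).$$
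So $\Psi\psi\ge\psi-C_1\eps(\eps^2+\pi_t)$. The function $c(t)=1+T-t$ satisfies
$$c(t)-\E[c(t+\tau);\tau<T-t]=\pi_t+\eps^2(1-\pi_t)\ge\tfrac12(\eps^2+\pi_t).$$
Therefore $\underline u=\psi-2C_1\eps c$ satisfies $\Psi\underline u\ge\underline u$. Iterating the order preserving contraction $\Psi$ gives $u\ge\underline u$. Consequently
\begin{equation}\label{gap}
\liminf_nY^n_0(0)\ge e^{-\kappa T}>e^{-T}=Y_0(0),
\end{equation}
which proves the claim.
\end{proof}

\begin{proof}[Proof for $X=L^1(\R)$]
\emph{Construction.} Identify $F\in X$ with the sequence of functions $F_i(s)=F((i+s)\eps)$, $s\in(0,1)$, so that $\|F\|=\eps\sum_{i\in\Z}\|F_i\|_{L^1(0,1)}$. Let $\delta=4\eps$ and
$$\beta(a)(s)=\delta\lfloor a/\delta+s\rfloor,\qquad a\in\R .$$
The map $\beta$ is increasing and $\int_0^1\beta(a)\,ds=a$, so it is an isometry of $\R$ into $L^1(0,1)$. Also $\beta(0)=0$ and $|\beta(a)-a|\le\delta$.

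Let $d_c(a)=\dist(a-c,\delta\Z)$. Direct integration gives $\int_0^1\beta(a)(s)\,d_c'(-\delta s)\,ds=d_c(a)-d_c(0)$. For $H\in L^1(0,1)$ define
$$Q(H)=\inf_{c\in\R}\Big[d_c(0)+\int_0^1H(s)\,d_c'(-\delta s)\,ds\Big],\qquad Q^\pm(H)=\int_0^1H\,ds\pm Q(H).$$
The functional $Q$ is $1$-Lipschitz and does not change when a constant is added to $H$. In particular $Q^\pm$ preserve order. For every bounded real random variable $\alpha$,
\begin{equation}\label{Q}
Q(\E\beta(\alpha))=\inf_c\,\E\dist(\alpha-c,\delta\Z).
\end{equation}
Set
$$(\Lambda F)_i=\tfrac12Q^+(F_{i-1})+\tfrac12Q^-(F_{i+1}),\qquad(RF)_i=\beta((\Lambda F)_i).$$
Then $R0=0$, and $R$ is nonexpansive because $|a+b|+|a-b|=2\max(|a|,|b|)$.

For $h\in C_c^\infty(\R)$ take $F_i=\beta(h(i\eps))-\frac12\eps^2h''(i\eps)$. Then $Q(F_i)=0$, so $(\Lambda F)_i=h(i\eps)+O(\eps^3)$, and only $O(1/\eps)$ indices contribute. Thus $F\to h$ and $B^nF\to\frac12h''$ in $X$. Hence $B^n\to A$.

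\emph{The solutions.} Fix a nonzero $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, and let $\varphi(x)=\chi\sin x$. Then $Y_t=e^{-(T-t)/2}\sin(V_t)\,e^{(T-t)A}\chi$ is a strong solution. Replacing $\varphi(x)$ by $(\beta(\chi(i\eps)\sin x))_i$ in \eqref{Psi} changes the fixed point by $O(\eps)$, so we may make this replacement. Put
$$a_i(t,x)=(\Lambda u(t,x))_i\quad(t<T),\qquad a_i(T,x)=\chi(i\eps)\sin x .$$
With $\sigma=\tau\wedge(T-t)$, equation \eqref{Psi} reads
$$u_i(t,x)=\E\,\beta\big(a_i(t+\sigma,x+V_\sigma)\big).$$
The maps $\alpha\mapsto Q^\pm(\E\beta(\alpha))$ preserve order and, by \eqref{Q}, commute with the addition of constants. So they are $1$-Lipschitz for the supremum norm. Iterating $\Psi$ from $0$ shows that every $a_i$ is $1$-Lipschitz in $x$.

The two variables $a_i(t+\sigma,x\pm V_\sigma)$ have the same law, and they differ by at most $\delta/2$ when $|V_\sigma|\le\eps$. So \eqref{Q} and the triangle inequality give
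\begin{equation}\label{Qlow}
Q(u_i(t,x))\ge\tfrac12\E\big[|a_i(t+\sigma,x+V_\sigma)-a_i(t+\sigma,x-V_\sigma)|;\ |V_\sigma|\le\eps\big].
\end{equation}

\emph{The contradiction.} Suppose that $Y^n\to Y$ in $\cS$. Let $\phi=\arctan$ and $m_i=\frac12(\phi(i\eps+\eps)-\phi(i\eps-\eps))$. Then $m_i>0$ and $\sum_im_i=\pi$. The functional $\ell_n(F)=\eps\sum_i\phi(i\eps)\int_0^1F_i$ equals $\int\phi F+O(\eps\|F\|)$, and summation by parts gives
$$\ell_n(B^nF)=\tfrac12\int\phi''F+O(\eps\|F\|)+\eps^{-1}\sum_im_iQ(F_i).$$
Apply $\ell_n$ to $Y^n_0=\E[Y^n_T+\int_0^TB^nY^n_t\,dt]$, and compare with the equation for $Y$ tested against $\phi$. We obtain
$$I_n:=\eps^{-1}\,\E\int_0^T\sum_im_iQ(u_i(t,V_t))\,dt\to0 .$$

The function $\alpha_n=\sum_im_ia_i$ is $\pi$-Lipschitz in $x$. Since $0\le Q(u_i)\le\delta$, it equals $\int\phi'u(t,x)+O(\eps)$. So $\alpha_n\to c(t)\sin x$ in $L^1_{\rm loc}((0,T)\times\R)$, where $c(t)=e^{-(T-t)/2}\int\phi'e^{(T-t)A}\chi>0$. By the Lipschitz bound, this convergence also holds in $L^1(T/2,3T/4)$ for each fixed $x$. The same bound gives
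$$\int_0^1|\alpha_n(s,x+y)-\alpha_n(s,x-y)|\,dx\ge2|y|\,|\alpha_n(s,1)-\alpha_n(s,0)|-Cy^2 .$$
In $I_n$ keep only $t\in[T/4,3T/4]$ and $V_t\in[0,1]$, where the density of $V_t$ is bounded below. In \eqref{Qlow} keep only the event $\tau<T/4$. This gives, for some $c_1>0$,
$$I_n\ge c_1\,\eps^{-1}\E\big[|V_\tau|;\,|V_\tau|\le\eps,\ \tau<T/4\big]\int_{T/2}^{3T/4}|\alpha_n(s,1)-\alpha_n(s,0)|\,ds-C\eps .$$
By Brownian scaling the right side has a positive limit. This contradicts $I_n\to0$.
\end{proof}

\begin{corollary}\label{diverge}
There are a compact metric space $E$, a densely defined m-dissipative operator $\mathcal A$ in $C(E)$ and a bounded $\xi$ with the following property. If $Y^\lambda$ is the strong solution for $(\mathcal A_\lambda,\xi,0)$, then $Y^\lambda_0$ does not converge, even weakly, along any sequence $\lambda\to0$.
\end{corollary}

\begin{proof}
Let $E=(\R/2\pi\Z)\times(\mathbb N\cup\{\infty\})$. The elements of $C(E)$ are the convergent sequences $h_n\to h_\infty$ in $C(\R/2\pi\Z)$. With $A$ and $B^n$ as in the first part of the proof of Theorem \ref{unstable}, let
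$$\mathcal A=\{(h,g)\in C(E)^2:\ g_n=B^nh_n\text{ for all }n\in\mathbb N,\ (h_\infty,g_\infty)\in A\}.$$
Since $B^n\to A$, the componentwise resolvents map $C(E)$ into itself, so $\mathcal A$ is m-dissipative. Every element of $D(A)$ is the limit component of an element of $D(\mathcal A)$, and finitely many other components can be changed freely. So $D(\mathcal A)$ is dense.

Let all components of $\xi$ equal $\cos(\cdot+V_T)$. The equation with $\mathcal A_\lambda$ decouples into its components. As $\lambda\to0$, the $n$-th component of $Y^\lambda_0$ tends to $Y^n_0$, by Gronwall's lemma and the bound $\|B^n_\lambda h-B^nh\|\le\lambda\operatorname{Lip}(B^n)\|B^nh\|$. The component at $\infty$ tends to $Y_0$, because $e^{TA_\lambda}\to e^{TA}$ strongly. By \eqref{gap}, the pointwise limit is discontinuous on $E$.
\end{proof}

\section{Applications}\label{S6}

In both examples $1<r<\infty$, and the driver may depend on $z$ if $r\le2$. Since $\gamma(K,L^r)=L^r(K)$ with equivalent norms \cite[Chapter 9]{HNVW}, drivers given by a pointwise Lipschitz function of $(y(x),z(x))$ are admissible.

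\subsection{Reaction-diffusion systems}

Let $D\subset\R^N$ be bounded and smooth. Give $\R^m$ the $\ell^r$ norm and let $X=L^r(D;\R^m)$. Let $F:\R^m\to\R^m$ be continuous and dissipative for this norm, with $F(0)=0$. Consider
$$dY_t=-\big(\Delta Y_t+F(Y_t)+f(t,Y_t,Z_t)\big)dt+Z_t\,dW_t,\qquad Y_t|_{\partial D}=0,\qquad Y_T=\xi .$$
The operator $A_0=\Delta+F$ on $W^{2,r}\cap W_0^{1,r}\cap L^\infty$ is densely defined and dissipative. We check that its closure $A$ is m-dissipative.

A continuous, everywhere defined dissipative map is m-dissipative \cite{We}, so $F$ has resolvents. For $g\in L^\infty$ and $\mu>0$, the map
$$y\mapsto(1+\mu^{-1}-\Delta)^{-1}\big(g+\mu^{-1}(I-\mu F)^{-1}y\big)$$
is a strict contraction of the ball $\{\|y\|_\infty\le\|g\|_\infty\}$. Its fixed point solves $y-\Delta y-F_\mu(y)=g$. Since $|F_\mu(y)|\le|F(y)|$, these fixed points are bounded in $W^{2,r}$. As $\mu\to0$, a subsequence converges to a solution of $y-A_0y=g$. So $I-A_0$ has dense range, as required.

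Theorem \ref{main} gives a unique generalized solution for every $\xi\in L^2(\Omega,\cF_T;X)$. There is no restriction on $N$ or on the growth of $F$.

For instance, let $F(a,b)=(-a^5,a^4-b)$. Young's inequality gives $4|a|^3|\alpha||\beta|^{1/3}\le5a^4|\alpha|^{4/3}+|\beta|^{4/3}$. So the Jacobian of $F$, and hence $F$, is dissipative for $r=4/3$. On the other hand, $F$ is not one-sided Lipschitz for any scalar product on $\R^2$. To see this, test the Jacobian on $(s/a,1)$, with $s>0$ small, and let $a\to\pm\infty$.

\subsection{A spin system}

Let $X=\ell^r(\Z^N)$ and
$$(Ay)_n=-a_ny_n+\sum_{|m-n|=1}\psi(y_m-y_n),\qquad D(A)=\{y\in X:(a_ny_n)_n\in X\}.$$
Here $a_n\ge0$, and $\psi:\R\to\R$ is odd, nondecreasing and locally Lipschitz. The interaction term is continuous on $X$. It is dissipative by summation by parts, because $s\mapsto|s|^{r-2}s$ is increasing.

By Webb's theorem \cite{We}, the generator of a linear contraction semigroup plus a continuous, everywhere defined dissipative map is m-dissipative. So Theorem \ref{main} applies to every square integrable $\ell^r$-valued final configuration. The corresponding example in \cite{C} has $r=2$ and a bounded final value.

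\section{Appendix}

We prove Lemma \ref{ito}. Let $\Phi:X\to\R$ be convex and $C^1$, with a derivative of at most linear growth. For a partition $(t_i)$ of $[t,T]$, write $\Delta_iw=w_{t_{i+1}}-w_{t_i}$. Then
$$\Phi(w_{t_i})\le\Phi(w_{t_{i+1}})-\<\Phi'(w_{t_i}),\Delta_iw\>,\qquad\E_{t_i}\Delta_iw=-\E_{t_i}\int_{t_i}^{t_{i+1}}b_s\,ds .$$
Sum over $i$, take $\E_t$, and let the mesh tend to zero. Continuity of $w$ and dominated convergence give
$$\Phi(w_t)\le\E_t\Big[\Phi(w_T)+\int_t^T\<\Phi'(w_s),b_s\>\,ds\Big].$$
The choice $\Phi=\|\cdot\|^2$ gives (a). For (b), apply this inequality to the process $e^{-\int_0^sk}w_s$ with $\Phi=(\eps+\|\cdot\|^2)^{1/2}$, and let $\eps\to0$.

Let $q=2$, and use uniform partitions of $[0,T]$ with step $h$. By \eqref{conv}, the argument for (a) gains the term $c\sum_i\E\|\Delta_iw\|^2$ on the left. The martingale part $M$ of $w$ satisfies $\sum_i\E\|\Delta_iM-\Delta_iw\|^2\le h\|b\|_\cH^2$. Therefore
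\begin{equation}\label{qv}
c\limsup_{h\to0}\sum_i\E\|\Delta_iM\|^2\le\E\|w_T\|^2+2\E\int_0^T\<j(w_s),b_s\>\,ds .
\end{equation}
For $t\in(t_i,t_{i+1}]$ define $Z^h_te=h^{-1}\E_{t_i}[\Delta_iM\,\<e,\Delta_iW\>]$, $e\in K$.

A uniformly convex space has nontrivial type, so it is K-convex by Pisier's theorem \cite{Pi}. In its Gaussian form \cite[Section 7.4]{HNVW}, this means that for independent standard Gaussian variables $\gamma_l$ and every $\zeta\in L^2(\Omega;X)$,
$$\Big\|\sum_l\gamma_l\,\E[\gamma_l\zeta]\Big\|_{L^2}\le C(X)\|\zeta\|_{L^2}.$$
Applied conditionally on $\cF_{t_i}$, with $\gamma_l=h^{-1/2}\<e_l,\Delta_iW\>$, it gives $h\|Z^h_t\|^2\le C\,\E_{t_i}\|\Delta_iM\|^2$.

The space $\cH_\gamma$ is reflexive, because $\gamma(K,X)$ is isometric to a closed subspace of $L^2(\Omega;X)$. By \eqref{qv}, $Z^h$ has a weak limit point $Z$ as $h\to0$, and $Z$ satisfies the inequality in (c).

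For $x^*\in X^*$, write $\<x^*,M\>=\int\<\vartheta,dW\>$ by the martingale representation theorem. On $(t_i,t_{i+1}]$ we have $(Z^h)^*x^*=h^{-1}\E_{t_i}\int_{t_i}^{t_{i+1}}\vartheta_s\,ds$. These processes converge to $\vartheta$ in $L^2(\Omega\times[0,T];K)$. Hence $Z^*x^*=\vartheta$, that is, $Z=Z^w$. \qed

\end{document}
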